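\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\let\eps=\varepsilon
\let\phi=\varphi
\newcommand{\cK}{\mathcal K}
\newcommand{\cY}{\mathcal Y}

\begin{document}
\title[Neighbourhoods in dense graphs with fixed clique number]
{Counting neighbourhoods in dense graphs with fixed clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof that the homomorphism threshold of $K_r$
equals $\frac{2r-5}{2r-3}$. It shows that a $K_r$-free graph with $n$ vertices
and minimum degree at least $(\frac{2r-5}{2r-3}+\eps)n$ has a $K_r$-free
homomorphic image with at most $2^{r^{r-3}/\eps}$ vertices.

The threshold was determined by \L uczak for $r=3$ and by Goddard and Lyle in
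general. Earlier proofs rely on the regularity lemma, a structural
classification, random sampling, or the theory of VC-dimension. Here the number
of distinct neighbourhoods in a maximal $K_r$-free graph is bounded directly, by
an induction whose step is a single double count.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation}
All graphs are finite and simple. For a graph $G=(V,E)$ we write $N(v)$ for the
neighbourhood of a vertex $v$ and $\delta(G)$ for the minimum degree. Every
vertex counts as non-adjacent to itself. An $F$-free graph is \emph{maximal} if
adding any new edge creates a copy of $F$.

A \emph{homomorphism} from $G$ to $H$ is a map $\phi\colon V(G)\to V(H)$ sending
edges to edges. If there is a surjective map $\phi$ such that $uv\in E(G)$ holds
exactly when $\phi(u)\phi(v)\in E(H)$, then $G$ is a \emph{blow-up} of $H$.

Throughout, $r\geq 3$ is a fixed integer. For $v\in V$ let $\cK(v)$ be the set of
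all tuples $(w_1,\dots,w_{r-2})$ of pairwise adjacent vertices from $N(v)$, and
for $S\subseteq V$ let
\[
  \cK(S)=\bigcup_{s\in S}\cK(s)\,.
\]
For $r=3$ the set $\cK(v)$ is just $N(v)$. In a $K_r$-free graph we have
\begin{equation}\label{eq:disjoint}
  \cK(u)\cap\cK(v)=\varnothing\quad\text{whenever } uv\in E\,.
\end{equation}

\subsection{Chromatic thresholds of graphs}
The \emph{chromatic threshold} $\delta_\chi(F)$ is the infimum of those
$\alpha\in[0,1]$ for which the $F$-free graphs $G$ with
$\delta(G)\geq\alpha|V(G)|$ have bounded chromatic number. A construction of
Hajnal based on Kneser graphs (see~\cite{ES}) and a theorem of
Thomassen~\cite{T} together give $\delta_\chi(K_3)=1/3$. The value
$\delta_\chi(K_r)=\frac{2r-5}{2r-3}$ is due to Goddard and Lyle~\cite{GL} and to
Nikiforov~\cite{N}, and the problem for arbitrary $F$ was solved by Allen et
al.~\cite{ABGKM}.

\subsection{Homomorphism thresholds of graphs}
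A question of Thomassen~\cite{T} leads to a stronger requirement. The
\emph{homomorphism threshold} $\delta_{\hom}(F)$ is the infimum of those
$\alpha\in[0,1]$ for which there is some $L$ such that every $F$-free graph $G$
with $\delta(G)\geq\alpha|V(G)|$ has a homomorphism to an $F$-free graph on at
most $L$ vertices. Clearly $\delta_{\hom}(F)\geq\delta_\chi(F)$.

For cliques the two thresholds agree. \L uczak~\cite{L} proved this for
triangles by means of the regularity lemma, and Goddard and Lyle~\cite{GL}
reduced the general case to that of triangles. Oberkampf and Schacht~\cite{OS}
found a proof which partitions the vertices by their neighbours in a random
sample and then treats an exceptional set separately. When $\alpha$ exceeds the
threshold by $\eps$, their bound on $L$ is doubly exponential in a power
of~$1/\eps$.

Liu, Shangguan, Skokan, and Xu~\cite{LSSX} obtained a singly exponential bound.
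They discovered that the degree condition is needed only to ensure that
non-adjacent vertices have many copies of $K_{r-2}$ in their common
neighbourhood. Their method combines a bound on the VC-dimension with Haussler's
packing lemma~\cite{H}; the survey of Huang and Liu~\cite{HL} contains a short
deduction of the case $r=3$ from these two ingredients. Another proof, among the
applications of their dense neighbourhood lemma, was given by Bourneuf, Charbit,
and Thomass\'e~\cite[Section~6.3]{BCT}. For triangles the much longer structural
analysis of Brandt and Thomass\'e~\cite{BT} (see also~\cite{LPR}) yields the far
better bound $L=O(1/\eps)$.

We start from the same property of common neighbourhoods as~\cite{LSSX}. All the
steps after that are replaced by one elementary induction,
Lemma~\ref{lem:count}, which is the new part of this note. No outside result is
used for either inequality in the following theorem.

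\begin{thm}\label{thm:main}
If $r\geq 3$, then
\[
  \delta_{\hom}(K_r)=\frac{2r-5}{2r-3}\,.
\]
Moreover, for every $\eps>0$, each maximal $K_r$-free graph $G$ on $n$ vertices
with $\delta(G)\geq(\frac{2r-5}{2r-3}+\eps)n$ is a blow-up of a $K_r$-free graph
on at most $2^{r^{r-3}/\eps}$ vertices.
\end{thm}

The lemma also removes a logarithmic factor from the exponent in the blow-up
theorem of~\cite{LSSX}, as we explain at the end of Section~\ref{sec:proof}.

\section{Simple observations}\label{sec:obs}

The first observation complements~\eqref{eq:disjoint}: above the threshold,
$\cK(u)\cap\cK(v)$ is large whenever $u$ and $v$ are non-adjacent. This is known.
The estimates are those of~\cite[Section~2]{OS}, and their use for counting
cliques comes from~\cite{LSSX}.

\begin{prop}\label{prop:many}
Let $\eps>0$ and let $G$ be a maximal $K_r$-free graph on $n$ vertices with
$\delta(G)\geq(\frac{2r-5}{2r-3}+\eps)n$. Then any non-adjacent vertices $u$ and
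$v$, possibly equal, satisfy
\[
  |\cK(u)\cap\cK(v)|\geq\frac{\eps n^{r-2}}{r^{r-3}}\,.
\]
\end{prop}

\begin{proof}
Every vertex has at most $D=(\frac{2}{2r-3}-\eps)n$ non-neighbours. We first
check that
\begin{equation}\label{eq:codegree}
  |N(u)\cap N(v)|\geq\Big(\frac{2r-6}{2r-3}+\eps\Big)n\,.
\end{equation}
For $u=v$ this is immediate from the degree condition. For $u\neq v$,
maximality provides a copy of $K_{r-2}$ in $N(u)\cap N(v)$. As $G$ is
$K_r$-free, every vertex of $N(u)\cup N(v)$ has a non-neighbour in this copy.
Thus $|N(u)\cup N(v)|\leq(r-2)D$, and
\[
  |N(u)\cap N(v)|\geq 2(n-D)-(r-2)D=\Big(\frac{2r-6}{2r-3}+r\eps\Big)n\,.
\]

Now pick pairwise adjacent vertices $w_1,\dots,w_{r-2}\in N(u)\cap N(v)$ one
after another. By~\eqref{eq:codegree} the number of choices for $w_j$ is at
least
\[
  |N(u)\cap N(v)|-(j-1)D\geq\Big(\frac{2(r-2-j)}{2r-3}+\eps\Big)n\,.
\]
The right-hand side is at least $n/r$ for $j\leq r-3$ and equals $\eps n$ for
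$j=r-2$.
\end{proof}

The lower bound on $\delta_{\hom}(K_r)$ is usually quoted from the one on
$\delta_\chi(K_r)$. It does not require graphs of large chromatic number,
however, and our second observation proves it directly. We take Hajnal's
construction and replace the Kneser graph by a matching attached to a cube. Such
a matching is used for a related purpose in~\cite{LSSX}, and we claim no novelty
for the idea.

\begin{prop}\label{prop:lower}
For every $k\geq 1$ there is a $K_r$-free graph $G_k$ with
\[
  |V(G_k)|=(2r-3)2^{k-1}+2k
  \quad\text{and}\quad
  \delta(G_k)\geq(2r-5)2^{k-1}
\]
that has no homomorphism to a $K_r$-free graph on fewer than $k$ vertices.
\end{prop}

\begin{proof}
Start with the complete bipartite graph between $A=\{0,1\}^k$ and a set $B$ of
size $2^{k-1}$. Add disjoint edges $x_1y_1,\dots,x_ky_k$ on $2k$ new vertices,
and join $a\in A$ to $x_i$ if $a_i=0$ and to $y_i$ if $a_i=1$. The resulting
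graph has minimum degree at least $2^{k-1}$. It is triangle-free: since $A$ is
independent, a triangle would contain an edge $x_iy_i$, but $x_i$ and $y_i$ have
no common neighbour. To obtain $G_k$, add $r-3$ independent sets of size $2^k$
and join each of them to all vertices outside it. Then $G_k$ is $K_r$-free, and
its order and minimum degree are as stated.

Let $\phi$ be a homomorphism from $G_k$ to a graph $H$ on fewer than $k$
vertices. Then $\phi(x_i)=\phi(x_j)$ for some $i\neq j$. Choose $a\in A$ with
$a_i=1$ and $a_j=0$. The path $x_iy_iax_j$ is mapped onto a triangle. Together
with the images of one vertex from each of the $r-3$ added sets, this triangle
forms a $K_r$ in $H$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

It remains to bound the size of a set $S$ of vertices with distinct
neighbourhoods. We pass from $S$ to a largest proper subset of the form
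$T=N(x)\cap S$. By~\eqref{eq:disjoint}, no tuple from $\cK(x)$ survives in
$\cK(T)$. The extremal choice of $x$ will ensure that $T$ can be much smaller
than $S$ only if correspondingly many tuples are lost. (Selecting a vertex of
largest degree and discarding what it rules out is familiar from the work of
Kleitman and Winston~\cite{KW}.)

\begin{lem}\label{lem:count}
Let $d>0$ and let $G=(V,E)$ be a $K_r$-free graph such that
$|\cK(u)\cap\cK(v)|\geq d$ for all non-adjacent vertices $u$ and $v$, possibly
equal. If the vertices of $S\subseteq V$ have pairwise distinct neighbourhoods
in $G$, then
\[
  |S|\leq 2^{|\cK(S)|/d}\,.
\]
\end{lem}

\begin{proof}
We use induction on $|S|$, the case $|S|\leq 1$ being trivial. Let $|S|\geq 2$.
Among all $x\in V$ with $S\not\subseteq N(x)$, choose one for which
$T=N(x)\cap S$ is largest. Since two vertices of $S$ have different
neighbourhoods, we have $\varnothing\neq T\subsetneq S$. Put
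\[
  \cY=\cK(S)\setminus\cK(T)
\]
and count the pairs $(s,W)\in(S\setminus T)\times\cY$ with $W\in\cK(s)$.

\emph{Every $s\in S\setminus T$ is in at least $d$ pairs.} Indeed, $s$ is not
adjacent to $x$, so $\cK(s)\cap\cK(x)$ contains at least $d$ tuples, and
by~\eqref{eq:disjoint} none of them lies in $\cK(T)$. In particular,
$|\cY|\geq d$.

\emph{Every $W\in\cY$ is in at most $|T|$ pairs.} Indeed, as $W\notin\cK(T)$ and
$T\neq\varnothing$, some entry $w$ of $W$ satisfies $S\not\subseteq N(w)$. By
the choice of $x$, the vertex $w$ has at most $|T|$ neighbours in $S$, and every
$s\in S$ with $W\in\cK(s)$ is one of them.

Therefore $d\,(|S|-|T|)\leq|\cY|\,|T|$. Using $1+y\leq 2^y$ for $y\geq 1$ and
the induction hypothesis for $T$, we conclude that
\[
  |S|\leq\Big(1+\frac{|\cY|}{d}\Big)|T|
  \leq 2^{|\cY|/d}\cdot 2^{|\cK(T)|/d}
  =2^{|\cK(S)|/d}\,.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
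Let $G$ be a maximal $K_r$-free graph on $n$ vertices with
$\delta(G)\geq(\frac{2r-5}{2r-3}+\eps)n$. Form $S$ by selecting one vertex for
each neighbourhood occurring in $G$. By Proposition~\ref{prop:many} we may apply
Lemma~\ref{lem:count} with $d=\eps n^{r-2}/r^{r-3}$, and since
$|\cK(S)|\leq n^{r-2}$ we obtain
\[
  |S|\leq 2^{r^{r-3}/\eps}\,.
\]
Let $\phi(v)$ be the vertex of $S$ with the same neighbourhood as $v$. Then
\[
  uv\in E(G)\iff\phi(u)v\in E(G)\iff\phi(u)\phi(v)\in E(G)\,,
\]
so $G$ is a blow-up of its subgraph induced on $S$, which is $K_r$-free. This
proves the second assertion.

Every $K_r$-free graph is a spanning subgraph of a maximal one, and adding edges
does not lower the minimum degree. Hence
$\delta_{\hom}(K_r)\leq\frac{2r-5}{2r-3}$. The reverse inequality follows from
Proposition~\ref{prop:lower}, because
\[
  \frac{\delta(G_k)}{|V(G_k)|}\geq\frac{(2r-5)2^{k-1}}{(2r-3)2^{k-1}+2k}
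  \longrightarrow\frac{2r-5}{2r-3}
  \qquad\text{as } k\to\infty\,.\qedhere
\]
\end{proof}

We end with a remark on the more general setting of~\cite{LSSX}. Let $\gamma>0$
and let $G$ be a non-complete $K_r$-free graph on $n$ vertices in which any two
distinct non-adjacent vertices have at least $\gamma n^{r-2}$ copies of
$K_{r-2}$ in their common neighbourhood. It is shown in~\cite{LSSX} that $G$ is
a blow-up of a graph on $2^{O((1/\gamma+r)\log(1/\gamma))}$ vertices, and that
$2^{1/(8r^r\gamma)}$ vertices may be necessary. Lemma~\ref{lem:count} with
$d=(r-2)!\,\gamma n^{r-2}$ improves the upper bound to
\[
  2^{1/((r-2)!\,\gamma)}\,,
\]
whose exponent is therefore optimal up to a factor depending only on $r$. To
apply the lemma we have to check its hypothesis for $u=v$, that is,
$|\cK(v)|\geq d$. This is clear unless $v$ is adjacent to all other vertices. In
that case take a vertex $z$ which is not adjacent to all other vertices.
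By~\eqref{eq:disjoint} every tuple in $\cK(z)$ contains $v$, and replacing $v$
by $z$ maps $\cK(z)$ injectively into $\cK(v)$. Thus
$|\cK(v)|\geq|\cK(z)|\geq d$.

\begin{thebibliography}{99}

\bibitem{ABGKM}
P.~Allen, J.~B\"ottcher, S.~Griffiths, Y.~Kohayakawa, and R.~Morris,
\emph{The chromatic thresholds of graphs},
Adv. Math. \textbf{235} (2013), 261--295.

\bibitem{BCT}
R.~Bourneuf, P.~Charbit, and S.~Thomass\'e,
\emph{A dense neighborhood lemma: applications of partial concept classes to
domination and chromatic number}, arXiv:2504.02992 (2025).

\bibitem{BT}
S.~Brandt and S.~Thomass\'e,
\emph{Dense triangle-free graphs are four-colorable: a solution to the
Erd\H os--Simonovits problem}, manuscript.

\bibitem{ES}
P.~Erd\H os and M.~Simonovits,
\emph{On a valence problem in extremal graph theory},
Discrete Math. \textbf{5} (1973), 323--334.

\bibitem{GL}
W.~Goddard and J.~Lyle,
\emph{Dense graphs with small clique number},
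J. Graph Theory \textbf{66} (2011), no.~4, 319--331.

\bibitem{H}
D.~Haussler,
\emph{Sphere packing numbers for subsets of the Boolean $n$-cube with bounded
Vapnik--Chervonenkis dimension},
J. Combin. Theory Ser. A \textbf{69} (1995), 217--232.

\bibitem{HL}
X.~Huang and H.~Liu,
\emph{Minimum-degree thresholds beyond bounded colourability},
arXiv:2610.39759 (2026).

\bibitem{KW}
D.~J. Kleitman and K.~J. Winston,
\emph{On the number of graphs without $4$-cycles},
Discrete Math. \textbf{41} (1982), 167--172.

\bibitem{LSSX}
H.~Liu, C.~Shangguan, J.~Skokan, and Z.~Xu,
\emph{Beyond chromatic threshold via the $(p,q)$-theorem, and a sharp blow-up
phenomenon}, arXiv:2403.17910 (2024).

\bibitem{L}
T.~\L uczak,
\emph{On the structure of triangle-free graphs of large minimum degree},
Combinatorica \textbf{26} (2006), no.~4, 489--493.

\bibitem{LPR}
T.~\L uczak, J.~Polcyn, and Chr.~Reiher,
\emph{Strong Brandt--Thomass\'e theorems}, arXiv:2406.10745 (2024).

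\bibitem{N}
V.~Nikiforov,
\emph{Chromatic number and minimum degree of $K_r$-free graphs},
arXiv:1001.2070 (2010).

\bibitem{OS}
H.~Oberkampf and M.~Schacht,
\emph{On the structure of dense graphs with fixed clique number},
arXiv:1602.02302 (2016). Published as \emph{On the structure of dense graphs
with bounded clique number}, Combin. Probab. Comput. \textbf{29} (2020),
641--649.

\bibitem{T}
C.~Thomassen,
\emph{On the chromatic number of triangle-free graphs of large minimum degree},
Combinatorica \textbf{22} (2002), no.~4, 591--596.

\end{thebibliography}

\end{document}
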